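\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tab}{Tab}

\title{Commuting Jucys--Murphy operators for every Jack parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jucys--Murphy elements, Jack functions, Hurwitz numbers, spectral factorisation}

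\begin{document}
\begin{abstract}
We deform the odd Jucys--Murphy elements into commuting self-adjoint operators that depend linearly on a parameter. Their symmetric functions define the Jack action on the Fock space of type indicators and compute all weighted $b$--Hurwitz numbers. This gives a stronger form of the centrality theorem of Fesler, Hahn, Karev and Markwig, and proves the Coulter--Do conjecture in the existence form stated by these four authors. We also show that new operators are needed: for the original $CJT$--refined elements, centrality fails when $n\ge16$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We first recall the role of Jucys--Murphy elements in Hurwitz theory and the attempts to deform them. Our results are stated in Section~\ref{sec:aims}.

\subsection{Historical background}
The Jucys--Murphy elements $X_k=\sum_{i<k}(i\ k)\in\C[S_n]$ commute, and their joint eigenvalues are the contents of standard Young tableaux \cite{Ju,Mu,OV}. Their symmetric functions are central. Hence the ring $\Lambda$ of symmetric functions acts on the span of the conjugacy classes, and the matrix coefficients of this action are the weighted Hurwitz numbers.

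There is a parallel theory on the span $M_n$ of the perfect matchings of $2n$ points \cite{Mat,ZJ}. The odd Jucys--Murphy elements $\mathcal X_k$ commute, and their symmetric functions preserve the space $I_n$ of invariants of the hyperoctahedral group $H_n$. This property is called \emph{centrality}. The space $I=\bigoplus_nI_n$ has a basis of \emph{type indicators} $\D_\lambda$.

\subsection{Jack functions and centrality}
The eigenvectors of the two actions are the Schur and the zonal functions, that is, the Jack functions at $b=0$ and $b=1$. Chapuy and Do\l\k{e}ga \cite{CD} defined weighted Hurwitz numbers for all $b$. Coulter and Do \cite{CoDo} then proposed $b$--deformed Jucys--Murphy operators, and conjectured that on a cyclic subspace these commute and have an eigenbasis indexed by tableaux.

Fesler, Hahn, Karev and Markwig \cite{FHKM} weight the transpositions in $\mathcal X_k$ by $C$, $J$ or $T$, according to whether they cut, join or twist. Their main result \cite[Theorem 3.5]{FHKM} asserts that the resulting operators $\X_k$ define an action of $\Lambda$ on $I\otimes\C(C,J,T)$. They leave the spectrum open, and with it the comparison with $b$--Hurwitz numbers of arbitrary weight. In \cite[Conjecture 1.1]{FHKM} they state the Coulter--Do conjecture as an existence problem.

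On the Fock space alone, the desired action is known in several forms, most recently through Hilbert schemes \cite{Moz} and Dunkl operators \cite{Th}. The Lax operator of Nazarov and Sklyanin \cite{NS,MM} plays the role of the single element $X_n$. These constructions do not provide $n$ commuting operators, and the absence of such a theory is noted in \cite{ALR}.

\subsection{Aims and contribution}\label{sec:aims}
Up to rescaling, the $\X_k$ depend only on $t=T/\sqrt{CJ}$, and they do so linearly. The Jack parameter is given by $t=b\sqrt{2/(1+b)}$. We show that one can keep this linear dependence and obtain commutativity, by changing the coefficient of $t-1$. Let $\tau$ be the trivial matching. Our main result combines Theorems~\ref{th:action} and~\ref{th:main}.

\begin{theorem*}
For every $n$ there are Hermitian operators $\mathsf D_1,\dots,\mathsf D_n$ on $M_n$, compatible with the inclusions $M_{n-1}\subset M_n$, such that the operators
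\[
\Y_k(t)=\mathcal X_k+(t-1)\mathsf D_k
\]
have the following properties.
\begin{enumerate}
\item They commute for all $t$.
\item The space that they generate from $\tau$ is the same for all real $t$. It has an orthogonal eigenbasis indexed by standard Young tableaux, with the Jack contents as eigenvalues.
\item If a polynomial $f$ is symmetric in its first $j$ variables, then $f(\Y_1,\dots,\Y_n)\D_\lambda$ is $H_j$--invariant. In particular, $\Lambda$ acts on $I$.
\item The matrix coefficients of this action are the weighted $b$--Hurwitz numbers, for every weight and every pair of profiles.
\end{enumerate}
\end{theorem*}

The conclusion of \cite[Theorem 3.5]{FHKM} corresponds to the case $j=n$ of (3). For one value of $t$ it is easy to write down commuting operators with a given spectrum. The point of the theorem is that a single linear family works for all $t$, with a fixed inner product and fixed type indicators. On the space in (2) our family is characterised by a uniqueness statement. On its orthogonal complement we leave the $\mathcal X_k$ undeformed.

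A variant of the construction, Theorem~\ref{th:real}, avoids the square root of $CJ$ and works over the field used in \cite{FHKM}.

\begin{theorem*}
There are commuting operators on $M_n$ with entries in $\R[C^{\pm1},J^{\pm1},T]$ whose symmetric functions define an action of $\Lambda$ on $I\otimes\C(C,J,T)$. For $CJ=\frac{1+b}2$ and $T=b$ this is the Jack action, and the operators have all the properties required in \cite[Conjecture 1.1]{FHKM}.
\end{theorem*}

Our operators are not weighted sums of transpositions, and we make no claim about the particular operators of \cite{CoDo}. One would of course prefer to prove centrality for the $\X_k$ themselves. In Theorem~\ref{th:counter} we show that this cannot be done.

\begin{theorem*}
If $n\ge16$ and $CJ(CJ-T^2)\neq0$, then $\X_1^6+\dots+\X_n^6$ does not preserve $I_n$.
\end{theorem*}

A power sum does not depend on an ordering of the variables. So \cite[Theorem 3.5]{FHKM} is false for its own operators under every ordering convention, and the first two theorems correct it as well as extend it. It also follows that no family as in the main theorem has non-negative coefficients (Corollary~\ref{cor:sharp}).

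The proof of the main theorem has two steps. We first let the contents act by multiplication on functions of a random tableau, drawn from Kerov's growth process \cite{Ke}. These operators commute, but the inner product depends on $t$. We then make the inner product constant by a spectral factorisation, and this forces the operators to become linear. For one operator, this device is due to Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite[Section 4]{GKVW}, who used it for determinantal representations of plane curves. We apply it at once to all the contents, inclusions and conditional expectations.

\section{Matchings, refinements and Jack functions}
In this section we fix notation and define the families of operators that we study. We write $\pr_V$ for the orthogonal projection onto $V$, and $V[t]=V\otimes\C[t]$.

\subsection{Matchings and their types}
A \emph{matching} is a fixed point-free involution of $[\bar n]=\{1,\bar1,\dots,n,\bar n\}$. The group $S_{2n}$ acts on matchings by conjugation, and $H_n$ is the stabiliser of $\tau=(1\ \bar1)\cdots(n\ \bar n)$. Let $M_n$ be the Hermitian space with the matchings as an orthonormal basis. We write $v(\rho)$ for the coefficient of $\rho$ in $v$. Appending $(n\ \bar n)$ embeds $M_{n-1}$ in $M_n$.

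The graph $\rho\cup\tau$ is a union of cycles. The \emph{length} of a cycle is its number of $\rho$--edges. The lengths form the \emph{type} $\lambda\vdash n$ of $\rho$, and we put $\deg\rho=n-\ell(\lambda)$. Let $\D_\lambda$ be the sum of the matchings of type $\lambda$. There are $2^{n-\ell(\lambda)}n!/z_\lambda$ of them, where $z_\lambda=\prod_i i^{m_i(\lambda)}m_i(\lambda)!$, and they form one $H_n$--orbit \cite[VII.2]{Mac}. The $\D_\lambda$ span $I_n$.

The \emph{rooted type} of $\rho$ is the pair $(m;\nu)$, where $m$ is the length of the cycle through $n$ and $\nu$ lists the other lengths. The matchings of rooted type $(m;\nu)$ form one $H_{n-1}$--orbit, of size
\begin{equation}\label{eq:orbit}
2^{n-1-\ell(\nu)}(n-1)!/z_\nu .
\end{equation}
Let $N_n\subset M_n$ be the space of $H_{n-1}$--invariants. Then $I_n\subset N_n$ and $N_n\cap M_{n-1}=I_{n-1}$.

\subsection{The $CJT$--refinement and commuting refinements}
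The odd Jucys--Murphy elements are $\mathcal X_k=\sum_{i<k}\big((i\ k)+(\bar i\ k)\big)$. They commute, being Jucys--Murphy elements of $S_{2n}$.

If $i$ and $k$ lie on different cycles of $\rho\cup\tau$, then both $(i\ k)$ and $(\bar i\ k)$ \emph{join} these cycles. Otherwise consider the path that leaves the vertex $k$ along its $\rho$--edge and ends on reaching $i$ or $\bar i$. One of the two transpositions \emph{cuts} this path off as a new cycle. The other reverses it, and is called a \emph{twist}. Thus $\mathcal X_k=\mathsf J_k+\mathsf C_k+\mathsf T_k$, where the summands change the degree by $1$, $-1$ and $0$. We have $\mathsf C_k=\mathsf J_k^*$ and $\mathsf T_k=\mathsf T_k^*$. The operators of \cite{FHKM} are
\[
\X_k(C,J,T)=J\,\mathsf J_k+C\,\mathsf C_k+T\,\mathsf T_k .
\]
Write $\X_k(t)=\X_k(1,1,t)$. If $\kappa^2=CJ\ne0$ and $\Gamma\rho=(J/\kappa)^{\deg\rho}\rho$, then
\begin{equation}\label{eq:gauge}
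\X_k(C,J,T)=\kappa\,\Gamma\,\X_k(T/\kappa)\,\Gamma^{-1}.
\end{equation}
Until Section~\ref{sec:counter}, $\X_k$ means $\X_k(t)$.

\begin{definition}
A \emph{commuting refinement} consists of operators $\Y_k(t)=\mathsf A_k+t\,\mathsf D_k$ on $M_n$, for all $n\ge k\ge1$, with $\mathsf A_k$ and $\mathsf D_k$ Hermitian, such that for all $t$:
\begin{itemize}
\item[(R1)] $\Y_1,\dots,\Y_n$ commute on $M_n$;
\item[(R2)] for $k<n$, the operator $\Y_k$ on $M_n$ restricts to the operator $\Y_k$ on $M_{n-1}$;
\item[(R3)] $\Y_n=\X_n$ on $N_n$.
\end{itemize}
\end{definition}

The $\X_k$ visibly meet every requirement other than (R1).

\subsection{Jack functions}
For real $t$, let $\varepsilon_1>0>\varepsilon_2$ be the roots of $\varepsilon^2-t\varepsilon-2$. The \emph{content} of the box in row $i$ and column $j$ is
\[
c(\square)=\varepsilon_1(j-1)+\varepsilon_2(i-1).
\]
We write $\mu\nearrow\lambda$ if $\lambda/\mu$ is a single box. The boxes that can be added to a given partition have distinct contents. Put $1+b=-\varepsilon_1/\varepsilon_2$ and $\kappa=\sqrt{(1+b)/2}=-1/\varepsilon_2$. Then $\kappa t=b$, in agreement with \eqref{eq:gauge} for $CJ=\frac{1+b}2$ and $T=b$. Moreover $c_b(\square)=\kappa c(\square)$ is the usual $b$--content.

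We use three facts about the Jack functions $J_\lambda$ for $b>-1$; see \cite{St}, \cite[VI.10]{Mac} and \cite{CD}.
\begin{itemize}
\item They form an orthogonal basis of $\Lambda$ for $(p_\lambda,p_\mu)_b=\delta_{\lambda\mu}z_\lambda(1+b)^{\ell(\lambda)}$.
\item The product $p_1J_\mu$ is a combination of the $J_\lambda$ with $\mu\nearrow\lambda$, with strictly positive coefficients.
\item With $\partial_i=\partial/\partial p_i$, the function $J_\lambda$ has eigenvalue $\sum_{\square\in\lambda}c_b(\square)$ for
\[
\Delta_b=\frac{1+b}2\sum_{i,j}ij\,p_{i+j}\partial_i\partial_j+\frac12\sum_{i,j}(i+j)p_ip_j\partial_{i+j}+\frac b2\sum_i i(i-1)p_i\partial_i .
\]
\end{itemize}

Define $\ch_n\colon M_n\to\Lambda$ by $\ch_n\rho=\kappa^{\deg\rho}p_\lambda$ for $\rho$ of type $\lambda$. Then $\ch_n=\ch_n\pr_{I_n}$, and $\ch_n=p_1\ch_{n-1}$ on $M_{n-1}$. Since $2\kappa^2=1+b$, we have
\begin{equation}\label{eq:ch}
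\ch_n\D_\mu=\frac{(2\kappa)^n\,n!\,\kappa^{\ell(\mu)}}{(p_\mu,p_\mu)_b}\,p_\mu,\qquad
(\ch_nv,\ch_nv')_b=n!\,(1+b)^n\langle v,v'\rangle\quad(v,v'\in I_n).
\end{equation}
Let $w_\lambda\in I_n$ be the vector that $\ch_n$ maps to the $J_\lambda$--component of $p_1^n$. The first two facts show that the $w_\lambda$ form an orthogonal basis of $I_n$ with sum $\tau$. They also show that, for $\mu\vdash n-1$,
\begin{equation}\label{eq:pieri}
\langle w_\lambda,w_\mu\rangle\ne0\quad\text{if and only if}\quad\mu\nearrow\lambda .
\end{equation}

\section{The last Jucys--Murphy element}
In this section $t$ is real, and we diagonalise $\X_n$ on $N_n$. Up to normalisation this operator is the Lax operator of \cite{NS}, whose spectral theory is due to \cite{NS,MM}. We give a direct proof of the version that we need.

For $n\ge2$, define $\theta\colon N_{n-1}\to N_n$ by $(\theta v)(1;\nu)=0$ and $(\theta v)(m;\nu)=v(m-1;\nu)/\sqrt{2n-2}$ for $m\ge2$. By \eqref{eq:orbit}, $\theta$ is an isometry. Its image is orthogonal to $M_{n-1}$, and $N_n=I_{n-1}\oplus\theta N_{n-1}$.

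\begin{lemma}\label{lm:block}
The operator $\X_n$ preserves $N_n$. On $I_{n-1}\oplus N_{n-1}\cong N_n$ it has the block form
\[
\X_n=\begin{pmatrix}0&\sqrt{2n-2}\,\iota^*\\ \sqrt{2n-2}\,\iota&t+\X_{n-1}\end{pmatrix},
\]
where $\iota$ is the inclusion $I_{n-1}\subset N_{n-1}$.
\end{lemma}
\begin{proof}
For $v\in N_n$, listing the cuts, joins and twists of a matching of rooted type $(m;\nu)$ gives
\[
(\X_nv)(m;\nu)=\sum_{a=1}^{m-1}v(m-a;\nu\cup a)+2\sum_i\nu_i\,v(m+\nu_i;\nu\setminus\nu_i)+t(m-1)v(m;\nu).
\]
The first column and the lower right block are read off from this formula. Self-adjointness gives the remaining block.
\end{proof}

Put $\mathbf L_n=\X_1+\dots+\X_n$ and $\chi_\lambda=\sum_{\square\in\lambda}c(\square)$.

\begin{lemma}\label{lm:sum}
The operator $\mathbf L_{n-1}$ preserves $N_n$ and commutes with $\X_n$ there. Moreover, $\mathbf L_nw_\lambda=\chi_\lambda w_\lambda$ for $\lambda\vdash n$.
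\end{lemma}
\begin{proof}
Write $\mathbf L_{n-1}=\mathsf J+\mathsf C+t\mathsf T$, and let $v\in N_n$. Let $(a\ a')$ be a transposition of $[\overline{n-1}]$ with $a'\ne\tau a$. Then $(a\ a')(\tau a\ \tau a')\in H_{n-1}$, so $(a\ a')v=(\tau a\ \tau a')v$. Hence $(\mathsf J+\mathsf C+\mathsf T)v$ is half the sum of $(a\ a')v$ over all such transpositions, and this sum is $H_{n-1}$--invariant. As $N_n$ is graded by degree, each of $\mathsf J,\mathsf C,\mathsf T$ preserves it.

The commutator $[\mathbf L_{n-1},\X_n]$ vanishes at $t=1$. Its parts of degree $\pm2$ do not depend on $t$, and its parts of degree $\pm1$ are proportional to $t$. Its part of degree $0$ is a constant plus $t^2[\mathsf T,\mathsf T_n]$. Twists preserve the rooted type, so $\mathsf T$ and $\mathsf T_n$ are both diagonal on $N_n$. Thus the commutator vanishes on $N_n$ for all $t$.

By the first assertion, $\mathbf L_n$ preserves $N_{n+1}\cap M_n=I_n$. In $\mathbf L_n\rho$, each pair $\{i,k\}$ on different cycles contributes two joins. Each pair on the same cycle contributes one twist and one cut, into the two distances between $i$ and $k$. This says that $\ch_n\mathbf L_n=\kappa^{-1}\Delta_b\ch_n$, which gives the last assertion.
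\end{proof}

\begin{proposition}\label{pr:psi}
The space $N_n$ has an orthogonal basis of real vectors $\psi_{\mu\lambda}$, indexed by $\mu\nearrow\lambda\vdash n$, such that
\[
\X_n\psi_{\mu\lambda}=c(\lambda/\mu)\psi_{\mu\lambda},\qquad w_\mu=\sum_\lambda\psi_{\mu\lambda},\qquad w_\lambda=\sum_\mu\psi_{\mu\lambda}.
\]
Their norms are determined by
\begin{equation}\label{eq:kerov}
g_\mu(z):=\sum_{\lambda}\frac{\|\psi_{\mu\lambda}\|^2/\|w_\mu\|^2}{z-c(\lambda/\mu)}
=\frac{\prod_{\nu\nearrow\mu}\big(z-t-c(\mu/\nu)\big)}{\prod_{\mu\nearrow\lambda}\big(z-c(\lambda/\mu)\big)}.
\end{equation}
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $\psi_{\mu,\xi}$ be the component of $w_\mu$ in the $\xi$--eigenspace of $\X_n$. By Lemma~\ref{lm:sum}, $\mathbf L_n$ multiplies it by $\chi_\mu+\xi$. So $\langle w_\lambda,\psi_{\mu,\xi}\rangle$ equals $\langle w_\lambda,w_\mu\rangle$ if $\xi=\chi_\lambda-\chi_\mu$, and vanishes otherwise. By \eqref{eq:pieri},
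\begin{equation}\label{eq:support}
\langle w_\lambda,\psi_{\mu,\xi}\rangle\neq0\quad\text{if and only if}\quad\mu\nearrow\lambda\ \text{ and }\ \xi=c(\lambda/\mu).
\end{equation}
Put $\psi_{\mu\lambda}=\psi_{\mu,c(\lambda/\mu)}\neq0$.

By Lemma~\ref{lm:block} and the Schur complement formula, the compression of $(z-\X_n)^{-1}$ to $I_{n-1}$ is the inverse of $z-(2n-2)\iota^*(z-t-\X_{n-1})^{-1}\iota$. By induction the latter operator is diagonal in the basis $w_\mu$, with eigenvalues
\begin{equation}\label{eq:schur}
z-(2n-2)\sum_{\nu\nearrow\mu}\frac{\|\psi_{\nu\mu}\|^2/\|w_\mu\|^2}{z-t-c(\mu/\nu)}.
\end{equation}
Taking residues of the compression, we see that $\psi_{\mu,\xi}\perp\psi_{\mu',\xi}$ for $\mu\ne\mu'$.

If $\mu$ has $r$ removable boxes, then \eqref{eq:schur} has at most $r+1$ zeros, so $w_\mu$ has at most $r+1$ non-zero components. We have already found one for each of the $r+1$ addable boxes. Hence $w_\mu=\sum_\lambda\psi_{\mu\lambda}$. The function $g_\mu$ is the reciprocal of \eqref{eq:schur}, and comparing zeros and poles gives \eqref{eq:kerov}.

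The number of the $\psi_{\mu\lambda}$ is $\sum_\mu(r+1)=\dim N_{n-1}+\dim I_{n-1}=\dim N_n$, so they form a basis. By \eqref{eq:support}, $w_\lambda$ lies in the span of those with second index $\lambda$. Finally $\sum_\lambda w_\lambda=\tau=\sum_{\mu,\lambda}\psi_{\mu\lambda}$, and so $w_\lambda=\sum_\mu\psi_{\mu\lambda}$.
\end{proof}

\section{Tableaux and the Jack action}
In this section we introduce the algebra generated by the contents of a random tableau. We then show that every commuting refinement realises this algebra.

\subsection{The algebra of contents}
Let $\Tab_n$ be the set of standard tableaux $S=(\emptyset=\lambda^0\nearrow\dots\nearrow\lambda^n)$. For real $t$ put
\[
P_t(S)=\prod_{k=1}^n\frac{\|\psi_{\lambda^{k-1}\lambda^k}\|^2}{\|w_{\lambda^{k-1}}\|^2}>0,\qquad x_k(t,S)=c(\lambda^k/\lambda^{k-1}).
\]
This is the law of a Markov chain, which by \eqref{eq:kerov} is Kerov's growth process \cite{Ke}. We write $\E_t$ for its expectation. By Proposition~\ref{pr:psi} and induction, the event $(\lambda^{n-1},\lambda^n)=(\mu,\lambda)$ has probability $\|\psi_{\mu\lambda}\|^2$.

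Let $R_n$ be the algebra of complex functions on $\R\times\Tab_n$ generated by $t,x_1,\dots,x_n$. Forgetting the last box gives $R_{n-1}\subset R_n$.

For $v\in N_n[t]$, let $\hat v(t,S)$ be the coefficient of $\psi_{\lambda^{n-1}\lambda^n}$ in $v(t)$. For each real $t$, the map $v\mapsto\hat v$ is an isometry from $N_n$ into $L^2(P_t)$, with
\[
\hat\tau=1,\qquad\widehat{\X_nv}=x_n\hat v .
\]
It identifies $I_n$ with the functions of $\lambda^n$, and $I_{n-1}$ with the functions of $\lambda^{n-1}$. On $I_{n-1}$ it agrees with the map defined at level $n-1$.

For a polynomial $f=\sum_af_a(t)x_1^{a_1}\cdots x_n^{a_n}$, put
\[
v_f=\sum_af_a(t)\,\X_n^{a_n}\cdots\X_1^{a_1}\tau .
\]
The next lemma is a polynomiality statement of the kind proved in \cite{DF}. The triangularity argument follows the classical one for $S_n$ \cite{Mu}.

\begin{lemma}\label{lm:poly}
If $f$ is symmetric in $x_1,\dots,x_{n-1}$, then $v_f\in N_n[t]$ and $\widehat{v_f}=f$ in $R_n$. Every element of $N_n[t]$ is of this form. Moreover, $I_n[t]$ consists of the $v_f$ with $f$ symmetric in $x_1,\dots,x_n$.
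\end{lemma}
\begin{proof}
We use induction on $n$, starting from the trivial case $n=1$. Write $f=\sum_rx_n^rf_r$ with $f_r$ symmetric in $x_1,\dots,x_{n-1}$. Then $v_f=\sum_r\X_n^rv_{f_r}$ with $v_{f_r}\in I_{n-1}[t]$, which proves the first claim. If $f$ is symmetric in all the $x_k$, it depends only on $t$ and $\lambda^n$. Then $v_f(t)\in I_n$ for all real $t$, so $v_f\in I_n[t]$.

For $\lambda\vdash n$, let $f$ be the monomial symmetric polynomial with exponents $\lambda_i-1$. It has degree $d=n-\ell(\lambda)$, so the matchings in $v_f$ have degree at most $d$. Those of degree $d$ are reached by joins alone, and their coefficients are non-negative constants. In such a matching, a cycle of length $m$ was built by $m-1$ joins, so $m-1$ is the sum of the exponents $a_k$ of its elements. The type of the matching is therefore $\lambda$, or has fewer parts greater than $1$ than $\lambda$ has. The type $\lambda$ does occur: take $a_{\lambda_1+\dots+\lambda_i}=\lambda_i-1$. These vectors $v_f$ are thus triangular in the basis $\D_\lambda$, with non-zero constants on the diagonal. Hence they span $I_n[t]$ over $\C[t]$.

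It remains to show that $I_{n-1}$ generates $N_n[t]$ over $\C[t,\X_n]$. A polynomial in $x_1,\dots,x_{n-1}$ that is symmetric in the first $n-2$ variables is a polynomial in $x_{n-1}$ with fully symmetric coefficients. So, by induction, $I_{n-1}$ generates $N_{n-1}[t]$ over $\C[t,\X_{n-1}]$. By Lemma~\ref{lm:block}, the $\C[t,\X_n]$--module generated by $I_{n-1}$ contains $\theta(t+\X_{n-1})^rI_{n-1}$ for all $r$. It is therefore all of $N_n[t]$.
\end{proof}

Let $E'$ be the conditional expectation given $(\lambda^0,\dots,\lambda^{n-1})$, and let $E_j$ be the conditional expectation given $(\lambda^j,\dots,\lambda^n)$.

\begin{lemma}\label{lm:R}
We have $E'R_n\subset R_{n-1}$ and $E_jR_n\subset R_n$. The $\C[t]$--module $R_n$ is free, and any basis $(f_i)$ of it specialises to a basis of $L^2(P_t)$ at every real $t$. The Gram matrix $G(t)=(\E_t\bar f_if_j)$ has polynomial entries.
\end{lemma}
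\begin{proof}
For $g\in R_{n-1}$, the Markov property gives
\begin{equation}\label{eq:cond}
E'(gx_n^r)=g\,\hat u_r,\qquad u_r=\pr_{I_{n-1}}\X_n^r\tau=\pr_{M_{n-1}}\X_n^r\tau\in I_{n-1}[t].
\end{equation}
This lies in $R_{n-1}$ by Lemma~\ref{lm:poly}. Iterating, we see that $\E_tf$ is a polynomial in $t$ for every $f\in R_n$.

Next we claim that $E_jf$ is a sum of terms $\hat vh$ with $v\in I_j[t]$ and $h\in\C[x_{j+1},\dots,x_n]$. This is clear for $j=0$. If it holds for $j-1$, absorb the powers of $x_j$ into $v$. Then $E_{j-1}f$ is a sum of terms $\hat vh$ with $v\in N_j[t]$. By the Markov property, applying $E_j$ replaces $v$ by $\pr_{I_j}v$. This proves the claim, and $E_jf\in R_n$ by Lemma~\ref{lm:poly}.

Each $x_k$ is a root of $\prod_{0\le i,j<n}(z-i\varepsilon_1-j\varepsilon_2)\in\C[t][z]$, so the module $R_n$ is finitely generated. Its elements are continuous in $t$, so it is torsion-free, hence free. If $\det G$ were identically zero, a non-zero element of $R_n$ would have norm zero at all real $t$. This is impossible, because $P_t>0$. So the rank is at most $|\Tab_n|$. On the other hand, at every real $t$ the $x_k$ separate the tableaux, so the $f_i$ span $L^2(P_t)$.
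\end{proof}

\subsection{The action defined by a commuting refinement}

\begin{proposition}\label{pr:U}
Fix a real $t$, and let Hermitian operators $Y_k$ satisfy {\rm(R1)--(R3)} for this $t$. Then $f\mapsto f(Y_1,\dots,Y_n)\tau$ is a well-defined isometry $U_n\colon L^2(P_t)\to M_n$. It satisfies $U_n\hat v=v$ for $v\in N_n$, and $\pr_{M_{n-1}}U_n=U_{n-1}E'$.
\end{proposition}
\begin{proof}
By (R2), (R3), Lemma~\ref{lm:poly} and induction, $f(Y)\tau=v_f$ whenever $f$ is symmetric in $x_1,\dots,x_{n-1}$. At level $n-1$, this gives $u_r=F_r(Y)\tau$ for a symmetric polynomial $F_r(x_1,\dots,x_{n-1})$ representing $\hat u_r$.

For $k<n$, the Hermitian operator $Y_k$ preserves $M_{n-1}$, and so commutes with $\pr_{M_{n-1}}$. For a polynomial $g$ in $x_1,\dots,x_{n-1}$ we obtain
\[
\pr_{M_{n-1}}g(Y)Y_n^r\tau=g(Y)u_r=(gF_r)(Y)\tau .
\]
Comparing with \eqref{eq:cond}, we get $\langle\tau,f(Y)\tau\rangle=\E_tf$ for all polynomials $f$, by induction on $n$. Hence $\|f(Y)\tau\|^2=\E_t|f|^2$, and $U_n$ is a well-defined isometry. The two identities now follow from the first sentence of the proof and from the displayed formula.
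\end{proof}

For a weight $W(z)\in1+z\C[[z]]$, define $\mathcal G_r\in\Lambda$ by $\sum_r\hbar^r\mathcal G_r=\prod_iW(\hbar x_i)$. The disconnected weighted $b$--Hurwitz number $H_r^{W,\bullet}(\mu,\nu;b)$ of \cite{CD} is the coefficient of $\hbar^rp_\mu\otimes p_\nu$ in
\[
\sum_\lambda\frac{J_\lambda\otimes J_\lambda}{(J_\lambda,J_\lambda)_b}\prod_{\square\in\lambda}W\big(\hbar c_b(\square)\big).
\]

\begin{theorem}\label{th:action}
Let $(\Y_k)$ be a commuting refinement, and let $t$ be real.
\begin{enumerate}
\item The space $\C[\Y_1,\dots,\Y_n]\tau$ has an orthogonal basis $(w_S)_{S\in\Tab_n}$, with $\Y_kw_S=x_k(t,S)w_S$ and $\|w_S\|^2=P_t(S)$.
\item Let $S^-$ be $S$ without its last box. Then $w_{S^-}$ is the sum of the vectors of all one-box extensions of $S^-$, and
\[
w_S=\prod_\square\frac{\Y_n-c(\square)}{x_n(t,S)-c(\square)}\;w_{S^-},
\]
where $\square$ runs over the other boxes addable to $S^-$.
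\item The vector $w_\lambda$ is the sum of the $w_S$ of shape $\lambda$, and
\[
F(\Y_1,\dots,\Y_n)w_\lambda=F\big(\{c(\square)\}_{\square\in\lambda}\big)w_\lambda\qquad(F\in\Lambda).
\]
Thus $\Lambda$ acts on $I[t]$, and the action does not depend on the refinement.
\item For all weights $W$ and all $\mu,\nu\vdash n$,
\[
H_r^{W,\bullet}(\mu,\nu;b)=\frac{\kappa^{r-\ell(\mu)-\ell(\nu)}}{2^nn!}\big\langle\D_\mu,\mathcal G_r(\Y_1,\dots,\Y_n)\D_\nu\big\rangle .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $w_S$ be the image under $U_n$ of the indicator function of $S$. The formulas in (1)--(3) are the images of identities between functions on $\Tab_n$, since $\hat w_\lambda$ is the indicator function of $\lambda^n=\lambda$. The operator $F(\Y)$ is polynomial in $t$ and preserves $I_n$ for all real $t$, so it preserves $I_n[t]$. By (3), $\ch_n$ carries $\kappa^r\mathcal G_r(\Y)$ to the operator with eigenvalue $\mathcal G_r(\{c_b(\square)\})$ on $J_\lambda$. Now (4) follows from \eqref{eq:ch}.
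\end{proof}

\section{Construction of commuting refinements}
In this section we prove that commuting refinements exist.

\subsection{Spectral factorisation}
For a matrix $A(t)$ of rational functions, let $A^*(t)$ be the conjugate transpose of $A(\bar t)$. The following is the classical matrix Fej\'er--Riesz theorem on the line. We include a proof, which also shows how to compute the factor.

\begin{lemma}\label{lm:FR}
Let $G=G^*$ be a polynomial matrix that is positive definite at every real $t$. Then $G=Q^*Q$ for a square polynomial matrix $Q$ that is invertible whenever $\operatorname{Im}t\ge0$.
\end{lemma}
\begin{proof}
If $\det G$ is not constant, it has a zero $t_0$ with $\operatorname{Im}t_0<0$. After a constant change of basis, the first column of $G$ vanishes at $t_0$, and hence the first row vanishes at $\bar t_0$. So $G=B^*G_1B$ with $B=\operatorname{diag}(t-t_0,1,\dots,1)$, where $G_1$ again satisfies the hypothesis. Repeating this step, we may assume that $\det G$ is constant.

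Let $\deg G_{ii}=2d_i$. After a change of basis over $\C[t]$, we may assume that $\sum d_i$ is minimal. Positivity gives $\deg G_{ij}\le d_i+d_j$. Suppose that the matrix of coefficients $[t^{d_i+d_j}]G_{ij}$ has a kernel vector $a\ne0$. Choose $i$ with $a_i\ne0$ and $d_i$ maximal. Replacing the basis vector $e_i$ by $\sum_ja_jt^{d_i-d_j}e_j$ lowers $d_i$, which is a contradiction. Hence $2\sum d_i=\deg\det G=0$. So $G$ is constant, and we take its positive square root.
\end{proof}

A \emph{trivialisation} of $R_n$ is a $\C[t]$--linear map $Q\colon R_n\to V[t]$, where $V$ is a Hermitian space, with two properties. It is unitary from $L^2(P_t)$ to $V$ at every real $t$, and its matrix is invertible whenever $\operatorname{Im}t\ge0$. Trivialisations exist by Lemmas~\ref{lm:R} and~\ref{lm:FR}.

\begin{lemma}\label{lm:key}
Let $Q_m$ and $Q_n$ be trivialisations of $R_m$ and $R_n$. Let $\phi\colon R_m\to R_n$ and $\phi'\colon R_n\to R_m$ be $\C[t]$--linear maps that are adjoint at every real $t$. If the operator norm of $\phi$ is $O(|t|^d)$ as $t\to\pm\infty$, then $Q_n\phi Q_m^{-1}$ is a polynomial of degree at most $d$.
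\end{lemma}
\begin{proof}
The rational matrices $A=Q_n\phi Q_m^{-1}$ and $A'=Q_m\phi'Q_n^{-1}$ have no poles with $\operatorname{Im}t\ge0$. They are adjoint on the real line, so $A=(A')^*$. Hence $A$ has no poles with $\operatorname{Im}t\le0$ either, and is a polynomial. On the real line it has the same norm as $\phi$, which bounds its degree.
\end{proof}

Taking $\phi$ to be the identity, we see that two trivialisations of $R_n$ differ by a constant unitary map.

\subsection{A refinement of the odd Jucys--Murphy elements}
Put $\Xi_n=\C[\mathcal X_1,\dots,\mathcal X_n]\tau$.

\begin{theorem}\label{th:main}
There is a commuting refinement such that, for all $n$:
\begin{enumerate}
\item $\Y_k(1)=\mathcal X_k$ on $M_n$;
\item $\C[\Y_1(t),\dots,\Y_n(t)]\tau=\Xi_n$ whenever $\operatorname{Im}t\ge0$;
\item if $f$ is symmetric in $x_1,\dots,x_j$ and $v\in I_n$, then $f(\Y_1,\dots,\Y_n)v$ is $H_j$--invariant.
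\end{enumerate}
Properties (1) and (2) determine its restriction to $\Xi_n$ uniquely.
\end{theorem}
\begin{proof}
Proposition~\ref{pr:U} applies to the $\mathcal X_k$ at $t=1$, and gives a unitary map $U_n\colon L^2(P_1)\to\Xi_n$. Composing any trivialisation with a constant unitary map, we obtain a trivialisation $Q_n\colon R_n\to\Xi_n[t]$ with $Q_n(1)=U_n$. Define
\[
\Y_k(t)=Q_n\,x_k\,Q_n^{-1}\ \text{ on }\Xi_n,\qquad\Y_k(t)=\mathcal X_k\ \text{ on }\Xi_n^\perp .
\]
Multiplication by $x_k$ is self-adjoint, of norm $O(|t|)$. By Lemma~\ref{lm:key}, $\Y_k$ has degree at most one in $t$, and its coefficients are Hermitian. Properties (R1) and (1) hold by construction.

The inclusion $R_{n-1}\subset R_n$ has norm one, and its adjoint is $E'$. By Lemmas~\ref{lm:R} and~\ref{lm:key}, it becomes a constant map $\Xi_{n-1}\to\Xi_n$. At $t=1$ this map is the inclusion. Hence $Q_n$ extends $Q_{n-1}$, which gives (R2) on $\Xi_{n-1}$. By Proposition~\ref{pr:U}, $\pr_{M_{n-1}}\Xi_n\subset\Xi_{n-1}$. So the orthogonal complement of $\Xi_{n-1}$ in $M_{n-1}$ lies in $\Xi_n^\perp$, and (R2) holds there too.

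For $v\in N_n$ we have $\hat v\in R_n$, by Lemma~\ref{lm:poly}. The polynomial vector $Q_n\hat v$ has norm $\|v\|$ on the whole real line, so it is constant. Evaluating at $t=1$ gives $Q_n\hat v=v$. By linearity this holds on $N_n[t]$, and therefore
\[
\Y_nv=Q_n(x_n\hat v)=Q_n\widehat{\X_nv}=\X_nv .
\]
This is (R3). Taking $v=\tau$ gives $Q_nf=f(\Y)\tau$ for all $f\in R_n$, which implies (2).

By Lemmas~\ref{lm:R} and~\ref{lm:key}, the projection $Q_nE_jQ_n^{-1}$ is constant. Computed at $t=1$, its image is spanned by vectors $h(\mathcal X_{j+1},\dots,\mathcal X_n)w_\mu$, with $h$ a polynomial and $\mu\vdash j$. These are $H_j$--invariant, because $\mathcal X_k$ commutes with $H_j$ for $k>j$. In (3), the function $f\hat v$ is fixed by $E_j$. So $f(\Y)v=Q_n(f\hat v)$ lies in this image, which proves (3).

Finally, let $(\Y'_k)$ be a commuting refinement with (1) and (2). By Proposition~\ref{pr:U} and (2), the map $f\mapsto f(\Y')\tau$ is a trivialisation $R_n\to\Xi_n[t]$. It agrees with $Q_n$ at $t=1$, hence everywhere. Thus $\Y'_k=\Y_k$ on $\Xi_n$.
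\end{proof}

\begin{example}
For $n\le3$ we have $\Xi_n=N_n$, by counting dimensions. For $n=4$, the orthogonal complement $K$ of $N_4$ in $\Xi_4$ has dimension $10-7=3$, and it is stable under $\Y_4$.

Let $e\in N_3$ be a real unit vector orthogonal to $I_3$. Then $e\in K$, and $\hat e$ is supported on $\lambda^3=(2,1)$. By the Markov property, $\langle e,(z-\Y_4)^{-1}e\rangle=g_{(2,1)}(z)$. From \eqref{eq:kerov} we get
\[
\frac1{g_{(2,1)}(z)}=z-\frac{6\,(z-\frac43t)}{(z-\frac53t)(z-\frac43t)-\frac29(t^2+9)} .
\]
In particular, $\Y_4e$ is orthogonal to $e$ and has norm $\sqrt6$, so it does not depend on $t$. Complete $e$ and $\Y_4e/\sqrt6$ to a real orthonormal basis of $K$. Then, for real $t$,
\[
\Y_4|_K=\begin{pmatrix}0&\sqrt6&0\\ \sqrt6&\frac53t&\overline{\beta(t)}\\0&\beta(t)&\frac43t\end{pmatrix},\qquad|\beta(t)|^2=\tfrac29(t^2+9).
\]
So $\beta$ is a multiple of $t\pm3i$. Non-real entries are therefore unavoidable if $\Xi_4$ is to be preserved.
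\end{example}

\subsection{A real refinement with three parameters}
If the cyclic space is allowed to move with $t$, we can make the entries real and restore $C$ and $J$. Call a matching even or odd according to the parity of its degree.

\begin{theorem}\label{th:real}
There is a commuting refinement with real entries in which every $\mathsf A_k$ reverses parity and every $\mathsf D_k$ preserves it. With $\kappa^2=CJ$ and $\Gamma$ as in \eqref{eq:gauge}, the operators
\[
\Y_k(C,J,T)=\kappa\,\Gamma\,\Y_k(T/\kappa)\,\Gamma^{-1}
\]
have entries in $\R[C^{\pm1},J^{\pm1},T]$. They commute, and their symmetric functions define an action of $\Lambda$ on $I\otimes\C(C,J,T)$.
\end{theorem}
\begin{proof}
We start from the refinement of Theorem~\ref{th:main}. Let $S'$ denote the transpose of $S$. Then $x_k(-t,S')=-x_k(t,S)$, and \eqref{eq:kerov} gives $P_{-t}(S')=P_t(S)$. So $(\pi f)(t,S)=\overline{f(-t,S')}$ is an antilinear involution of $R_n$.

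The map that sends $f$ to $t\mapsto\overline{(Q_n\pi f)(-\bar t)}$ is again a trivialisation, since $t\mapsto-\bar t$ preserves the upper half-plane. Hence there is a constant antiunitary map $\Pi$ of $\Xi_n$ with
\[
(Q_n\pi f)(-t)=\Pi\,(Q_nf)(t)\qquad(t\in\R).
\]
It is an involution, fixes $\tau$, and is compatible with $\Xi_{n-1}\subset\Xi_n$. It anticommutes with the $\mathsf A_k$ and commutes with the $\mathsf D_k$.

By Lemma~\ref{lm:poly}, the real vectors of $N_n$ are spanned by the vectors $f(\mathsf A)\tau=v_f(0)$, where $f(x_1,\dots,x_n)$ is real, homogeneous and symmetric in its first $n-1$ variables. Each $\X_k(0)$ reverses parity. So on the real vectors of $N_n$, $\Pi$ acts as $(-1)^{\deg}$.

For $n\le3$, let $V_n$ be the space of real vectors of $\Xi_n=N_n$. It is stable under the $\Y_k(t)$ for real $t$, because their eigenvectors are the real vectors $\psi_{\mu\lambda}$. For $n\ge4$, let $V_n$ be $\Xi_n$ regarded as a real space, with the inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$. The two eigenspaces of $\Pi$ then have dimension $|\Tab_n|$ each.

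We construct isometric embeddings $e_n$ of $V_n$ into the real vectors of $M_n$ such that:
\begin{itemize}
\item $e_n$ extends $e_{n-1}$ and is the identity on the real vectors of $N_n$;
\item $e_n$ maps the orthogonal complement of $V_{n-1}$ into that of $M_{n-1}$;
\item $e_n\Pi=(-1)^{\deg}e_n$.
\end{itemize}
For $n\le3$ we take the identity. For $n\ge4$, the first condition prescribes $e_n$ on $V_{n-1}$ and on the real vectors of $\theta N_{n-1}$. These subspaces are orthogonal and $\Pi$--stable, and the other two conditions hold on them. So it is enough to have at least $|\Tab_n|$ matchings of each parity outside $M_{n-1}$.

A matching outside $M_{n-1}$ arises from one in $M_{n-1}$ by inserting the edge $\{n,\bar n\}$ into a cycle. There are $2n-2$ ways to insert it, and the parity changes. The space $M_3$ has $9$ even and $6$ odd matchings, while $|\Tab_3|=4$ and $|\Tab_n|\le n|\Tab_{n-1}|$. The required bound follows by induction.

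Transport $\mathsf A_k$ and $\mathsf D_k$ along $e_n$, extend them by zero on the orthogonal complement, and complexify. The three conditions give (R2), (R3) and the claim on parity, while (R1) is inherited.

An entry of $\Y_k(C,J,T)$ that raises the degree by $d$ is a real multiple of $\kappa^{1-d}J^d$ if $d$ is odd, and of $T\kappa^{-d}J^d$ if $d$ is even. Only even powers of $\kappa$ occur. Since $\Gamma$ is diagonal on the $\D_\lambda$, the last claim follows from Theorem~\ref{th:action}.
\end{proof}

\begin{remark}
Take $J=1$, $C=\frac{1+b}2$ and $T=b$. The operators of Theorem~\ref{th:real} are then defined over $\R(b)$. By Theorem~\ref{th:action}, the space that they generate from $\tau$ has the eigenbasis $\Gamma w_S$, with the $b$--contents as eigenvalues. The recursion in part (2) of that theorem constructs this basis over $\R(b)$. This proves \cite[Conjecture 1.1]{FHKM}.
\end{remark}

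\section{Failure of centrality for the $CJT$--refinement}\label{sec:counter}
In this section $\X_k=\X_k(C,J,T)$. For $\sigma\in S_n$, let $\rho_\sigma$ be the matching that pairs each $i$ with $\overline{\sigma(i)}$. Its type is the cycle type of $\sigma$.

\begin{theorem}\label{th:counter}
Let $n\ge16$, $\lambda=(8,6,2,1^{n-16})$ and $v=(\X_1^6+\dots+\X_n^6)\D_\lambda$. Put
\[
\sigma=(6\ 1\ 7\ 8\ 5\ 9\ 10\ 11\ 2\ 3\ 12\ 13\ 14\ 4\ 15\ 16),\qquad\sigma'=(5\ 6)\,\sigma\,(5\ 6).
\]
Then $v(\rho_\sigma)-v(\rho_{\sigma'})=2CJ^3(CJ-T^2)$.
\end{theorem}

The proof uses a comparison with the symmetric group. An element $Z=\sum_\gamma Z_\gamma\gamma$ of $\C[S_n]$ acts on functions on $S_n$ by $(Zf)(\omega)=\sum_\gamma Z_\gamma f(\omega\gamma)$. Let $\mathcal C_\lambda$ be the indicator function of the cycle type $\lambda$.

\begin{lemma}\label{lm:rev}
Let $A\subset\{1,\dots,n\}$, and let $Z$ be central in $\C[S_A]$. Suppose that at most one cycle of $\omega$ contains more than two points of $A$. Then $(Z\mathcal C_\lambda)(\omega)$ does not change when any one cycle of $\omega$ is reversed.
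\end{lemma}
\begin{proof}
The function $Z\mathcal C_\lambda$ is invariant under inversion, and under conjugation by permutations that preserve $A$. A cycle with at most two points of $A$ has a reflection that preserves $A$, and conjugation by this reflection reverses it. To reverse the remaining cycle, invert $\omega$ and reverse all the others.
\end{proof}

For a set $A$ with largest element $k$, let $Z_{A,r}$ be the sum of those terms of $X_k^r$ in which exactly the transpositions $(i\ k)$ with $i\in A\setminus\{k\}$ occur. By a theorem of Goulden and Jackson \cite{GJ}, $Z_{A,r}$ is central in $\C[S_A]$. It vanishes if $|A|>r+1$.

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Let $\delta$ be the difference in question. The element $(5\ 6)(\bar5\ \bar6)$ exchanges $\rho_\sigma$ and $\rho_{\sigma'}$, fixes $\D_\lambda$, and commutes with $\X_k$ for $k\ne5,6$. So only $k=5,6$ contribute to $\delta$. A contributing sequence of six moves has two more joins than cuts, and hence
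\[
\delta=J^2\big(a_0T^4+a_1T^2CJ+a_2C^2J^2\big).
\]
Centrality holds for $C=J=T=1$ by \cite{Mat}, so $a_0+a_1+a_2=0$. We show that $a_0=0$ and $a_2=2$.

The $\tau$--edges $1,\dots,6$ divide the long cycle into six arcs, which the moves leave intact. Read from the vertex $6$, their lengths form the word $134143$ for $\sigma$ and the word $414313$ for $\sigma'$. The only way to group these arcs into cycles of lengths $8,6,2$ is to pair the arcs of equal length.

\emph{The coefficient $a_0$.} We read the sequences backwards, so that four twists and two cuts lead from $\rho_\sigma$ or $\rho_{\sigma'}$ to the type $\lambda$. For $k=5$ there are none, since the two arcs that meet at the edge $6$ have different lengths and are never separated.

For $k=6$, follow the word of the cycle through $6$. A twist reverses a non-empty proper prefix, and an admissible cut deletes a proper prefix $aa$. Call a maximal block of equal letters a \emph{run}. Each move lowers the number of runs by at most one, and this number goes from $6$ to $1$. So five moves lower it, and one twist is \emph{neutral}.

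Consider a word with $s$ runs and first letter $a$, in which every letter occurs twice. Reversing a prefix that ends with $y$ and is followed by $z$ changes $s$ by $[a\ne z]-[y\ne z]$. There are two cases.
\begin{itemize}
\item The two letters $a$ are apart. Then the only lowering move is the twist that brings them together, and there are $s-2$ neutral twists.
\item They are adjacent. Then the only lowering move is the cut, available if $s>1$, and there are $s$ neutral twists.
\end{itemize}
A sequence is thus determined by a word on the unique lowering path and a neutral twist of that word. The path has $s=6,\dots,1$ and contains three twists. So there are $21-2\cdot3=15$ sequences for each of the two starting words, and $a_0=0$.

\emph{The coefficient $a_2$.} Set $J=1$, $C=\frac12$, $T=0$, so that $\delta=a_2/4$, and fix $k\in\{5,6\}$. An orientation of the cycles of $\rho\cup\tau$ defines a permutation $\omega\in S_n$, which sends each $\tau$--edge to the next one. We always orient the cycle through $k$ so that it leaves the edge $\{k,\bar k\}$ at the vertex $k$.

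Let $E$ be the operator that averages a function on $S_n$ over all reversals of the cycles not containing $k$. If $Ef=f$, then $f^\flat(\rho)=f(\omega)$ defines a vector $f^\flat\in M_n$. Transposing $k$ with the vertex at which the orientation leaves $\{i,\bar i\}$ turns $\omega$ into $\omega\,(i\ k)$. The other transposition is either a twist, which has weight zero, or the same operation for the opposite orientation of the cycle through $i$. In the second case both transpositions enter $(\X_kf^\flat)(\rho)$ with weight $C=\frac12$. Therefore
\begin{equation}\label{eq:flat}
\X_kf^\flat=(EX_kf)^\flat,\qquad\mathcal C_\lambda^\flat=\D_\lambda .
\end{equation}

By Lemma~\ref{lm:rev}, $E$ fixes $Z_{A,r}\mathcal C_\lambda$ whenever $|A|\le5$. So it fixes $X_5^r\mathcal C_\lambda$ for all $r$, and $X_6^r\mathcal C_\lambda$ for $r\le4$. The only term of $X_6^5$ with $|A|=6$ is the sum $Z$ of all $6$--cycles in $S_6$. Hence \eqref{eq:flat} gives
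\[
\X_5^6\D_\lambda=(X_5^6\mathcal C_\lambda)^\flat,\qquad
\X_6^6\D_\lambda=\big(EX_6^6\mathcal C_\lambda-EX_6\eta\big)^\flat,\qquad\eta=(1-E)Z\mathcal C_\lambda .
\]
The element $X_5^6+X_6^6$ commutes with $(5\ 6)$, and $\sigma$ and $\sigma'$ have only one non-trivial cycle. It follows that
\[
\delta=\sum_{i=1}^5\Big(\eta\big(\sigma'(i\ 6)\big)-\eta\big(\sigma(i\ 6)\big)\Big).
\]

By Lemma~\ref{lm:rev}, a term vanishes unless each of the two new cycles contains three points of $\{1,\dots,6\}$. This leaves $i=2$. In $\sigma'(2\ 6)$, the cycle avoiding $6$ has arcs $4,1,4$. It has a reflection that preserves $\{1,\dots,6\}$, so this term vanishes too.

The two cycles of $\sigma(2\ 6)$ have arcs $1,4,3$ and $1,3,4$. Let $\omega$ be this permutation, or the one obtained by reversing the second cycle. Let $s\in S_6$ be the first return map of $\omega$ to $\{1,\dots,6\}$. Let $h\in S_6$ be the involution that exchanges the endpoints of arcs of equal length. For $\gamma\in S_6$, the permutation $\omega\gamma$ has type $\lambda$ if and only if $s\gamma=h$. So $(Z\mathcal C_\lambda)(\omega)$ is $1$ if $s^{-1}h$ is a $6$--cycle, and $0$ otherwise. The two cases are:
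\[
\begin{array}{c|c|c|c}
\omega&s&h&s^{-1}h\\ \hline
\sigma(2\ 6)&(6\,3\,4)(2\,1\,5)&(1\,3)(5\,6)(2\,4)&(1\,6)(2\,3)(4\,5)\\
\text{reversed}&(6\,3\,4)(2\,5\,1)&(2\,3)(1\,6)(4\,5)&(1\,4\,2\,6\,5\,3)
\end{array}
\]
Hence $\eta(\sigma(2\ 6))=-\frac12$. So $\delta=\frac12$ and $a_2=2$.
\end{proof}

\begin{remark}
If $T^2=CJ\ne0$, then \eqref{eq:gauge} reduces the $\X_k$ to the $\mathcal X_k$. So, for $CJ\ne0$, the $CJT$--refined elements define an action on $I$ exactly when $T^2=CJ$. The argument in \cite{FHKM} uses the relation $[\mathsf T_k,\mathsf Q_l]=0$ of their Lemma 3.3, where $\mathsf Q_l=J\mathsf J_l+C\mathsf C_l$. Comparing degrees in $[\mathcal X_k,\mathcal X_l]=0$ gives only $[\mathsf T_k,\mathsf Q_l]=[\mathsf T_l,\mathsf Q_k]$.
\end{remark}

We deduce that Theorems~\ref{th:main} and~\ref{th:real} cannot be merged, and that the first has no version with non-negative weights.

\begin{corollary}\label{cor:sharp}
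Let $n\ge16$. Let $\Y_k(t)=\mathsf A_k+t\mathsf D_k$ be operators on $M_n$ with $\Y_k(1)=\mathcal X_k$, whose power sums act on $I_n$ as in Theorem~\ref{th:action}(3). Then neither of the following can hold:
\begin{enumerate}
\item every $\mathsf A_k$ reverses parity and every $\mathsf D_k$ preserves it;
\item all entries of the $\mathsf A_k$ and $\mathsf D_k$ are non-negative.
\end{enumerate}
\end{corollary}
\begin{proof}
Under (1), the equation $\mathsf A_k+\mathsf D_k=\mathcal X_k$ forces $\Y_k(t)=\X_k(1,1,t)$, which contradicts Theorem~\ref{th:counter}. Next, $\sum_k\Y_k=\mathbf L_n$ on $I_n$, by Lemma~\ref{lm:sum}. So $\sum_k\mathsf D_k\D_\lambda$ has the parity of $\D_\lambda$, and $\sum_k\mathsf A_k\D_\lambda$ has the opposite parity. Under (2) there is no cancellation in these sums, so (2) implies (1).
\end{proof}

We do not know whether, once the condition $\Y_k(1)=\mathcal X_k$ is dropped, some commuting refinement has every $\mathsf A_k$ changing the degree by exactly one and every $\mathsf D_k$ preserving it. Such a refinement would remove the negative powers of $C$ and $J$ from Theorem~\ref{th:real}.

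\end{document}
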